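\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\id}{\operatorname{id}}

\title[The local Hauptvermutung for definable germs]
{The local Hauptvermutung for definable germs\\ holds exactly up to dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koike, Loi, Paunescu and Shiota found set-germs in a Euclidean space of
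large dimension which are bi-Lipschitz equivalent but are not equivalent by a
homeomorphism definable in an o-minimal structure.
We determine the dimensions in which this can happen.
For $n\le 4$, topologically equivalent finite families of definable germs in
$\R^n$, with arbitrary singularities, are definably equivalent.
The same holds for continuous definable function-germs, and a bi-Lipschitz
homeomorphism preserves the embedded definable type of direction sets.
All these statements fail for every $n\ge5$.
In $\R^5$ one bi-Lipschitz class contains infinitely many definable classes of
algebraic cones with an isolated singularity.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

We begin with the equivalence relations to be compared.
An o-minimal structure on the field $\R$ is fixed throughout, except in
Corollary \ref{archimedean}.

\begin{defn}\label{equivalences}
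A {\em configuration} in $\R^n$ is a finite sequence $(A_1,\dots,A_k)$ of
definable set-germs at $0\in\R^n$.
Two configurations $(A_i)$ and $(B_i)$ are {\em topologically equivalent} if
some homeomorphism $h:(\R^n,0)\to(\R^n,0)$ satisfies $h(A_i)=B_i$ for all $i$.
They are {\em bi-Lipschitz equivalent}, respectively {\em definably
equivalent}, if $h$ can be chosen bi-Lipschitz, respectively definable.
\end{defn}

For a set-germ $A$, the {\em direction set} $D(A)\subset S^{n-1}$ consists of
the limits of $x/\|x\|$ as $x$ tends to $0$ in $A\setminus\{0\}$.
The cone over it is the tangent cone $LD(A)$.
A bi-Lipschitz homeomorphism need not act on directions.

\begin{example}\label{spiral}
Let $h(x)=e^{i\log\|x\|}x$ on $\R^4=\C^2$.
This map is bi-Lipschitz and preserves every complex cone.
But it turns each half-line into a spiral, so $h(ta)/\|h(ta)\|$ has no limit
as $t\to0$, whatever $a\in S^3$ is.
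\end{example}

Nevertheless $\dim(D(A_1)\cap D(A_2))$ is a bi-Lipschitz invariant of a
configuration $(A_1,A_2)$.
This was proved in \cite{KP} for subanalytic sets and in \cite{KLPS} for
definable sets.
Later Sampaio \cite{Sa} showed that the tangent cones themselves are
bi-Lipschitz equivalent.
As observed in \cite{KLPS}, the invariance would be immediate if the
bi-Lipschitz homeomorphism could be chosen definable.
The following result rules this out in general.

\begin{thm}[{\cite[Theorem 3.1]{KLPS}}]\label{known}
For some $n$, two polyhedral germs in $\R^n$ are bi-Lipschitz equivalent
without being definably equivalent in any o-minimal structure.
\end{thm}

The construction in \cite{KLPS} needs $n\ge12$.
Related topological examples come from Whitehead torsion, following Milnor
\cite{Mi}.
In particular King \cite{Ki} found, for $n\ge7$, polynomials with an isolated
singularity whose zero sets are topologically equivalent although the
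polynomials are not.
On the positive side, the Hauptvermutung is true for polyhedra of dimension
at most three \cite{Br}.
In dimension four it is false, already for manifolds.

In this paper we show that it remains true for germs in $\R^4$, and that four
is the exact limit.

\begin{thm}[Main Theorem]\label{main}
The following conditions on $n\ge1$ are equivalent.

(1) $n\le4$.

(2) Topologically equivalent configurations in $\R^n$ are definably
equivalent.

(3) Bi-Lipschitz equivalent configurations in $\R^n$ are definably
equivalent.

(4) Whenever $(A_i)$ and $(B_i)$ are bi-Lipschitz equivalent configurations
in $\R^n$, there is a definable homeomorphism of $S^{n-1}$ which carries
$D(A_i)$ onto $D(B_i)$ for all $i$.

(5) Topologically right equivalent continuous definable function-germs
$(\R^n,0)\to(\R,0)$ are definably right equivalent.
\end{thm}

Here $f$ and $g$ are called right equivalent if $g\circ h=f$ for a
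homeomorphism-germ $h$ of the stated kind.
No assumption is made on the singularities, and the sets need not be closed.
For $n\le4$, condition (4) replaces the numerical invariant of \cite{KLPS} by
the whole embedded type of the direction sets.
The failure in $\R^5$ takes a strong form.

\begin{thm}\label{five}
There are homogeneous polynomials $P_1,P_2,\dots$ on $\R^5$, each with an
isolated critical point at $0$, with the following properties.

(1) They are all topologically right equivalent.

(2) Their zero sets are all bi-Lipschitz equivalent.

(3) For $i\ne j$ and $n\ge5$, the germs $P_i^{-1}(0)\times\R^{n-5}$ and
$P_j^{-1}(0)\times\R^{n-5}$ in $\R^n$ are not definably equivalent in any
o-minimal structure.
\end{thm}

For $n=4$ we do not try to approximate the given homeomorphism.
We keep only the homotopy equivalence which it induces between the links, and
construct a new homeomorphism from that.
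The proof has three ingredients:

\vspace{3mm}

\qquad (1) a stratification of the link which the germ determines topologically;

\qquad (2) straightening of a homotopy equivalence along the strata;

\qquad (3) rigidity of compact $3$-manifolds contained in $S^3$.

\vspace{3mm}

\noindent The last one rests on Waldhausen's theorem \cite{Wa2}, which gives
the classical case of the cone over a knot.
Douteau \cite{Do} studied knots through their stratified homotopy type, and
cancellation of a factor $\R$ for closed $3$-manifolds is treated in \cite{KS}.
The second ingredient uses the idea of Quinn's homotopy links \cite{Qu}.
Theorem \ref{five} is obtained from the exotic surfaces of Finashin, Kreck and
Viro and, as in \cite{KLPS}, from Sullivan's theorem.

One question is left open.
We do not prove that the definable homeomorphism in Theorem \ref{main} (3) can
be chosen bi-Lipschitz.
For polyhedral germs it can, because our homeomorphism is then PL.

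In \S 2 we collect the facts on definable sets which we need.
Theorem \ref{five} is proved in \S 3.
We construct the stratification in \S 4 and prove the rigidity results in
\S 5.
In \S 6 we complete the proof of the Main Theorem.
In \S 7 we treat germs of small dimension and Archimedean real closed fields.

\section{Definable triangulations}\label{preliminaries}

We use the following results; see \cite[\S\S I.3, II.2, II.3, III.1]{Sh},
and also \cite{Co} for (T1) and \cite{SY} for (T2).
For PL topology we refer to \cite{RS}.

\vspace{3mm}

(T1) A compact definable set has a definable triangulation compatible with
finitely many given definable subsets.
It also has one in which a given continuous definable function is PL.

(T2) Definably homeomorphic compact polyhedra are PL homeomorphic.

(T3) A compact Nash manifold, possibly with boundary, has a $C^1$
triangulation which is semialgebraic.

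\vspace{3mm}

Let $\Sigma$ be the boundary of the cube $[-1,1]^n$.
We identify $\R^n\setminus\{0\}$ with $\Sigma\times(0,\infty)$ by
$(x,t)\mapsto tx$.

\begin{defn}\label{labelling}
A {\em labelling} of $\Sigma$ is a map $\lambda$ from $\Sigma$ to a finite
set which is constant on the open simplices of some triangulation.
We extend it to $\R^n\setminus\{0\}$ by $\lambda(tx)=\lambda(x)$.
\end{defn}

Subsets $A_1,\dots,A_k$ are recorded by giving a point $x$ the label
$\{i : x\in A_i\}$.

\begin{lem}\label{conic}
Each of the following can be achieved by a definable homeomorphism.

(1) A given configuration is described, off the origin, by a labelling of
$\Sigma$.

(2) Finitely many given definable subsets of $S^{n-1}$ are described by a
labelling of $\Sigma$.

(3) A given continuous definable germ $(\R^n,0)\to(\R,0)$ is PL, and hence
positively homogeneous of degree one.
\end{lem}

\begin{proof}
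For (1) and (3), apply (T1) to a small cube centred at $0$.
By (T2) the polyhedron obtained is PL homeomorphic to the cube.
So a definable homeomorphism of the cube turns the sets into unions of open
simplices, or makes the function PL.
The image of $0$ is an interior point, which we translate back to $0$.
Near a point, such sets and functions are conical.
For (2), apply (T1) and (T2) to the sphere.
\end{proof}

\begin{lem}\label{link}
The PL type of the link of a point in a definable triangulation of a compact
definable set depends only on the germ of the set at that point, up to
definable homeomorphism.
\end{lem}

\begin{proof}
First take two triangulations of the same set, with the point $y$ as a vertex.
Attach $N$ segments at $y$ to both complexes.
The results are PL homeomorphic by (T2).
For large $N$, the point $y$ is the only one whose link has at least $N$
components, so it is preserved.
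Removing $N$ isolated points, we see that the two links of $y$ are PL
homeomorphic.

A triangulation compatible with a compact definable neighbourhood of $y$
now shows that the set may be replaced by this neighbourhood.
A definable homeomorphism of germs identifies two such neighbourhoods.
\end{proof}

The next lemma is due to Sampaio \cite{Sa}.
We recall the proof, since we need one map for several sets.

\begin{lem}\label{tangent}
If $(A_i)$ and $(B_i)$ are bi-Lipschitz equivalent, there is a homeomorphism
$H$ of $(\R^n,0)$ carrying $LD(A_i)\setminus\{0\}$ onto
$LD(B_i)\setminus\{0\}$ for all $i$.
\end{lem}

\begin{proof}
Let $h$ be the equivalence.
By the Arzel\`a--Ascoli theorem there is a sequence $t_m\to0$ such that the
maps $h(t_mx)/t_m$ and their inverses converge locally uniformly on $\R^n$.
The limit $H$ is bi-Lipschitz.
If $0\ne v\in LD(A_i)$, curve selection gives points $x(t)=tv+o(t)$ of $A_i$
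for all small $t>0$.
Then $h(x(t_m))/t_m\to H(v)$, so $H(v)\in LD(B_i)$.
The same argument applies to $h^{-1}$.
\end{proof}

\section{Definable equivalence fails in dimension five}\label{sectionfive}

We start from two known theorems.

\vspace{3mm}

\noindent {\bf Exotic surfaces} (\cite{FKV}, \cite{Kr}; see also \cite{COP}).
{\em There are smooth surfaces $F_1,F_2,\ldots\subset S^4$, each a connected
sum of ten projective planes, such that the pairs $(S^4,F_i)$ are all
homeomorphic and no two of them are diffeomorphic.}

\vspace{3mm}

\noindent {\bf Lipschitz approximation} (\cite{Su}, \cite[\S 4]{TV}).
{\em Let $k$ be a homeomorphism between closed smooth manifolds of dimension
different from $4$ which is locally bi-Lipschitz near a closed set $B$.
Then $k$ is a uniform limit of bi-Lipschitz homeomorphisms equal to $k$ on
$B$.}

\vspace{3mm}

The second theorem does not apply to $S^4$, but it applies to $S^4\times S^1$.
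This well-known device gives the following.

\begin{lem}\label{periodic}
Let $k$ be a homeomorphism of $S^4$ which is a diffeomorphism near a closed
set $B$.
Then there is a bi-Lipschitz homeomorphism $H$ of $(\R^5,0)$ with
$H(tx)=tk(x)$ for $x\in B$ and $t\ge0$.
\end{lem}

\begin{proof}
Approximate $k\times\id$ on $S^4\times\R/\Z$ by a bi-Lipschitz homeomorphism,
without changing it on $B\times\R/\Z$.
If the approximation is close enough, it has a lift to $S^4\times\R$ which is
close to $k\times\id$.
This lift commutes with the unit translation and equals $k\times\id$ on
$B\times\R$.
Transfer it to $\R^5\setminus\{0\}$ by $(x,s)\mapsto2^sx$, and put $H(0)=0$.
Then $H(2x)=2H(x)$.
Hence the local Lipschitz constants of $H$ and $H^{-1}$ on
$\R^5\setminus\{0\}$ are bounded by those on one compact shell, and $H$ is
bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Let $N_i$ be a closed tubular neighbourhood of $F_i$ and let $X_i$ be the
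closure of its complement.
After an isotopy, $N_i$ lies in the open upper hemisphere.

\vspace{3mm}

\noindent {\em Claim 1}. No two of the manifolds $X_i$ are PL homeomorphic.

\begin{proof}
PL homeomorphic smooth $4$-manifolds are diffeomorphic.
The boundary of $X_i$ is a circle bundle over a surface of negative Euler
characteristic.
Its Seifert fibration is unique up to isotopy \cite{Wa1}.
So a diffeomorphism $X_i\to X_j$ is isotopic to one which is an isomorphism of
$O(2)$-bundles on the boundary.
This extends over the disc bundles to a diffeomorphism
$(S^4,F_i)\to(S^4,F_j)$, and therefore $i=j$.
\end{proof}

\noindent {\em Claim 2}. There is a homeomorphism of $S^4$ which carries
$N_1$ onto $N_i$, $-N_1$ onto $-N_i$ and $F_1$ onto $F_i$, and which is a
diffeomorphism near $N_1\cup-N_1$.

\begin{proof}
Take a homeomorphism $(S^4,F_1)\to(S^4,F_i)$.
Reflecting $F_i$ if necessary, we may assume that it preserves the orientation
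of $S^4$.
Homeomorphisms of surfaces are isotopic to diffeomorphisms, and the normal
bundle of a surface in a $4$-manifold is unique up to ambient isotopy
\cite[\S 9.3]{FQ}.
So we may assume that our map is a diffeomorphism near $N_1$ and carries $N_1$
onto $N_i$.
The lower hemisphere and its image are equally oriented locally flat balls in
the connected manifold $S^4\setminus N_i$.
By the disc theorem, a consequence of \cite[\S 8.1]{FQ}, a compactly supported
homeomorphism of $S^4\setminus N_i$ corrects our map to the identity on the
lower hemisphere.
Now redefine it there so that it commutes with $x\mapsto-x$.
\end{proof}

Choose an even smooth function on $S^4$ which has $0$ as a regular value and
is non-positive exactly on $N_i\cup-N_i$.
Approximate it in the $C^1$ topology by an even polynomial, and multiply the
terms by powers of $\|x\|^2$ to get a homogeneous polynomial $P_i$, of degree
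$d_i$ say.
Then $0$ is a regular value of $P_i|_{S^4}$, so by Euler's identity the origin
is the only critical point of $P_i$.
Moreover a diffeomorphism of $S^4$ carries $N_i\cup-N_i$ onto
$S^4\cap\{P_i\le0\}$.

By Claim 2 there is a homeomorphism $k_i$ of $S^4$ with
$\sign(P_i\circ k_i)=\sign P_1$ which is a diffeomorphism near the zeros of
$P_1$.
Lemma \ref{periodic} gives (2).
The quotient $P_1/(P_i\circ k_i)$ extends to a positive continuous function
$\rho$ on $S^4$.
The homeomorphism
$$
G(tx)=\big(t^{d_1}\rho(x)\big)^{1/d_i}\,k_i(x),\qquad x\in S^4,\ t\ge0,
$$
satisfies $P_i\circ G=P_1$, which gives (1).

Let us show (3).
The complement of $Z_i=P_i^{-1}(0)\times\R^{n-5}$ has three components.
The component $\{P_i>0\}$ is the only one whose closure contains the germ
$Z_i$.
So a definable equivalence between $Z_i$ and $Z_j$ carries a component of
$\{P_i<0\}$ onto a component of $\{P_j<0\}$, and it matches their complements.
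By (T3), the links of these complements at $0$ are the $(n-5)$-fold
suspensions of $X_i$ and $X_j$.
They are PL homeomorphic by Lemma \ref{link}.

If $n=5$, Claim 1 gives $i=j$.
If $n>5$, the suspension sphere $S^{n-6}$ is the set of points at which the
suspension is not a PL manifold with boundary, so it is preserved.
Make the PL homeomorphism simplicial, and compare the links of corresponding
$(n-6)$-simplices of this sphere.
They are PL homeomorphic to $X_i$ and $X_j$, so again $i=j$.
\end{proof}

\begin{cor}\label{polyhedra}
Theorem \ref{known} holds with $n=5$ and polyhedra of dimension $3$.
\end{cor}

\begin{proof}
Take a $C^1$ triangulation $\Sigma\to S^4$ under which $F_i$ corresponds to a
subpolyhedron $G_i$ and $N_i$ to a regular neighbourhood of it.
The triangulation is bi-Lipschitz.
So the cones $C_i$ over $G_i$ are bi-Lipschitz equivalent, by Claim 2 and
Lemma \ref{periodic}.
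A definable equivalence between $C_i$ and $C_j$ gives a definable
homeomorphism between the germs
$(\R^5\times\{0\})\cup(C_l\times[0,\infty))$, $l=i,j$.
Their links are $\Sigma\cup\cone(G_l)$.
By Lemma \ref{link}, the pairs $(\Sigma,G_i)$ and $(\Sigma,G_j)$ are then PL
homeomorphic.
Uniqueness of regular neighbourhoods and Claim 1 give $i=j$.
\end{proof}

\section{Stratified homotopy type of the link}\label{stratification}

We define stratified manifolds by induction on the dimension.

\begin{defn}\label{stratified}
A {\em stratified manifold} of dimension $m$ is a compact PL $m$-manifold $X$,
possibly with boundary, together with a function $c:X\to\{0,\dots,m\}$ having
the following property.
A point with $c=j$ has a neighbourhood PL homeomorphic to
$[0,1]^{m-j}\times\cone(K)$, where $K$ is a stratified $(j-1)$-sphere.
On this model $c$ equals $j$ over the vertex of the cone, and elsewhere it is
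induced by the function of $K$.
(For $j=0$ the cone is a point.)

The {\em strata} are the components of the level sets of $c$.
A map is {\em stratified} if it preserves $c$, and a homotopy is stratified if
each of its stages is.
\end{defn}

Thus $c$ is the codimension of the strata.
A stratified homotopy moves each point within one stratum.
Hence a stratified homotopy equivalence induces a bijection between the sets
of strata.

Let $n\le4$, put $m=n-1$, and let $\lambda$ be a labelling of $\Sigma$.
For $Y=\Sigma$ or $Y=\Sigma\times(0,\infty)$ we define subsets
$Y=Y_0\supset Y_1\supset Y_2\supset Y_3$ in purely topological terms.

\vspace{3mm}

(i) $Y_1$ is the set of points near which $\lambda$ is not constant.

(ii) $Y_1\setminus Y_2$ is the set of points of $Y_1$ near which $Y_1$ is a
topological manifold of dimension $\dim Y-1$ and $\lambda|_{Y_1}$ is constant.

(iii) $Y_2\setminus Y_3$ is the set of points $y\in Y_2$ near which $Y_2$ is a
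topological manifold of dimension $\dim Y-2$ and $\lambda|_{Y_2}$ is constant,
and which also satisfy:

\vspace{2mm}

\noindent $(*)$ \ $y$ has arbitrarily small open neighbourhoods $U$ such that
the closure of every component of $U\cap(Y_1\setminus Y_2)$ contains
$U\cap Y_2$.

\vspace{3mm}

\noindent The manifolds in (ii) and (iii) are without boundary.
Put $c(y)=\max\{j : y\in Y_j\}$.

\begin{lem}\label{intrinsic}
$(\Sigma,c)$ is a stratified manifold, and $\lambda$ is constant on its
strata.
On $\Sigma\times(0,\infty)$ we have $c(x,t)=c(x)$.
\end{lem}

\begin{proof}
Take a triangulation adapted to $\lambda$.
Along an open simplex the labelled sphere is locally a product.
Hence each $\Sigma_j$ is a subcomplex of dimension at most $m-j$.

If $P$ is a polyhedron of dimension at most $2$ and $P\times\R$ is a
topological manifold near $(x,t)$, then $P$ is a homology manifold near $x$.
In these dimensions it is therefore a PL manifold near $x$.
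Thus $Y_j=\Sigma_j\times(0,\infty)$ for $Y=\Sigma\times(0,\infty)$ and
$j=1,2$.
For $j=3$ only $(*)$ remains to be examined, and it always holds if $m\le2$.

So let $m=3$, and let $\Sigma_2$ be an arc near $x$.
A small link of $x$ is a $2$-sphere meeting $\Sigma_2$ in two points, the
poles.
It meets $\Sigma_1\setminus\Sigma_2$ in a $1$-manifold.
Each component of this $1$-manifold is an arc joining the two poles, an arc
with both ends at the same pole, or a circle.
If only arcs of the first kind occur, the link is a suspension by the PL
Schoenflies theorem in the plane.
Then the filtration is locally a product along $\Sigma_2$, and $(*)$ holds at
$x$ and at $(x,t)$.
Suppose that a component of another kind occurs.
Near $x$, the open cone over it is open and closed in
$\Sigma_1\setminus\Sigma_2$.
Its closure contains $x$ and misses one of the two open half-arcs of
$\Sigma_2$.
So $(*)$ fails at $x$ and at $(x,t)$.
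This proves that $c(x,t)=c(x)$.

We have also found the local model for $m=3$ and $c=2$.
For $c=1$ it exists because a PL submanifold of codimension one is locally
flat when $m\le3$.
For $c=m$ it is a small star of the point.
Indeed its link is a sphere of dimension at most $2$, filtered by a graph and
a finite set outside which the graph is a submanifold of codimension one.
Finally, $\lambda$ is locally constant on each level set of $c$ by definition.
\end{proof}

\begin{prop}\label{homotopy}
Let $n\le4$ and let $\lambda,\lambda'$ be labellings of $\Sigma$, with
stratifications $c,c'$.
Suppose that a homeomorphism $h:(\R^n,0)\to(\R^n,0)$ satisfies
$\lambda'\circ h=\lambda$ off the origin.
Then there is a stratified homotopy equivalence
$\varphi:(\Sigma,c)\to(\Sigma,c')$ with $\lambda'\circ\varphi=\lambda$.
\end{prop}

\begin{proof}
The definitions (i)--(iii) are local and topological, so $c'\circ h=c$.
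Let $h$ and $h^{-1}$ be defined on $\Sigma\times(0,\varepsilon]$.
Choose $a\le\varepsilon$ so small that both send $\Sigma\times\{a\}$ into
$\Sigma\times(0,\varepsilon]$.
Let $\pi$ be the projection to $\Sigma$, and put
$$
h(x,a)=(\varphi(x),r(x)),\qquad \psi(x)=\pi\big(h^{-1}(x,a)\big).
$$
By Lemma \ref{intrinsic}, $\varphi$ and $\psi$ are stratified, and so is the
homotopy
$$
\pi\big(h^{-1}(\varphi(x),(1-\theta)r(x)+\theta a)\big),\qquad 0\le\theta\le1,
$$
from the identity to $\psi\circ\varphi$.
The composite $\varphi\circ\psi$ is treated in the same way.
\end{proof}

\section{Rigidity of stratified manifolds}\label{rigidity}

This section is devoted to the following result.

\begin{thm}\label{rigid}
Let $\varphi:X\to X'$ be a stratified homotopy equivalence between stratified
manifolds of dimension $m\le3$ which restricts to a PL homeomorphism of
$\partial X$ onto $\partial X'$.

(1) If $m\le2$, then $\varphi$ is stratified homotopic, relative to
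$\partial X$, to a PL homeomorphism.

(2) If $m=3$ and $X,X'$ are PL submanifolds of $S^3$, there is a stratified PL
homeomorphism $X\to X'$ which equals $\varphi$ on $\partial X$ and induces the
same bijection of strata as $\varphi$.
\end{thm}

When $c=0$ everywhere, (1) is the classical rigidity of curves and surfaces.
See \cite[Theorem 13.1]{He1}; the disc and the sphere are elementary.
The corresponding case of (2) follows by applying the next lemma to each
component.
Note that the manifolds may be reducible and may have compressible boundary.

\begin{lem}\label{threemanifolds}
Let $M,M'$ be compact connected $3$-dimensional PL submanifolds of $S^3$.
Let $\varphi:M\to M'$ be a homotopy equivalence which restricts to a PL
homeomorphism $\partial M\to\partial M'$.
Then this restriction extends to a PL homeomorphism $M\to M'$.
\end{lem}

\begin{proof}
If the boundaries are empty, both manifolds are $S^3$.
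Assume that they are not.
The boundaries are collared, so $\varphi$ has a homotopy inverse $\psi$ equal
to $(\varphi|_{\partial M})^{-1}$ on $\partial M'$.
Orient the manifolds so that $\varphi$ has degree one.
Then $\varphi$ preserves the orientation of each boundary component.

Take prime decompositions $M=Q_1\#\cdots\#Q_r$ and $M'=Q'_1\#\cdots\#Q'_s$.
By Alexander's theorem each summand embeds in $S^3$.
Hence it has non-empty boundary and is irreducible; it may be a ball.
By the sphere theorem its $\pi_2$ vanishes.

Define $\varphi_{ij}:Q_i\to Q'_j$ as follows.
On $Q_i$ minus an open ball, take the inclusion into $M$, then $\varphi$, and
then the map $M'\to Q'_j$ which collapses the other summands to an interior
point.
Extend over the ball, using $\pi_2(Q'_j)=0$.
Each component of $\partial Q_i$ is mapped either to a point or
homeomorphically onto a component of $\partial Q'_j$.
The components of $\partial Q'_j$ obtained in this way have sum zero in
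$H_2(Q'_j)$, since $\partial Q_i$ bounds.
The kernel of $H_2(\partial Q'_j)\to H_2(Q'_j)$ is generated by the sum of all
the components.
So $\varphi(\partial Q_i)$ either contains $\partial Q'_j$ or misses it.
The same holds for $\psi$.
Therefore $r=s$ and, after renumbering,
$\varphi(\partial Q_i)=\partial Q'_i$.

Now $\varphi_{ii}$ is a homeomorphism on the boundary.
It has degree one, so it is surjective on $\pi_1$.
From $\psi$ we get a surjection in the opposite direction.
The groups are finitely generated and residually finite \cite{He2}, hence
Hopfian.
Thus $\varphi_{ii}$ is an isomorphism on $\pi_1$.

If $Q_i$ is a ball, so is $Q'_i$, and we extend $\varphi|_{\partial Q_i}$ by
coning.
Otherwise we use Waldhausen's theorem \cite{Wa2} in the following form
\cite[Theorem 13.6]{He1}.
A map between compact orientable irreducible $3$-manifolds with non-empty
boundary, which is an isomorphism on $\pi_1$ and a homeomorphism between the
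boundaries, is homotopic relative to the boundary to a homeomorphism.
(The exceptional maps listed there have degree different from $\pm1$.)
So in all cases $\varphi|_{\partial Q_i}$ extends to an orientation preserving
PL homeomorphism $Q_i\to Q'_i$.
By the disc theorem, these homeomorphisms can be modified in the interiors so
that they fit together to a PL homeomorphism of the connected sums.
\end{proof}

To remove the lowest strata we need their tubular neighbourhoods.
Let $j>0$ be the maximum of $c$ on $X$ and put $Z=\{c=j\}$.
This is a compact manifold of dimension $m-j$ with
$\partial Z=Z\cap\partial X$.
A regular neighbourhood $T$ of $Z$, compatible with the strata, is the mapping
cylinder of a bundle $p:E\to Z$ whose fibres $K_z$ are stratified
$(j-1)$-spheres.
We call it a {\em tube}.
Since $m\le3$, one of the following holds.

\vspace{3mm}

(a) $Z$ is finite and $T$ is a union of cones.

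(b) $j=1$, $T$ is an interval bundle and $p$ is a double covering.

(c) $m=3$ and $j=2$.
Over a component of $Z$, the bundle $E$ is either $[0,1]\times K$ or the
mapping torus of a stratified PL homeomorphism of a stratified circle $K$.

\vspace{3mm}

In each case there is an evident parallel transport along paths in $Z$.
It consists of stratified homeomorphisms of the fibres, depends continuously
on the path, and is the identity for a constant path.
We write the points of $T$ as $[e,s]$ with $e\in E$ and $0\le s\le1$, where
$[e,0]=p(e)$, and we put $T_\varepsilon=\{s\le\varepsilon\}$.

We use two standard consequences of the existence of collars and the
uniqueness of regular neighbourhoods \cite[Chapters 3, 4]{RS}.
First, every tube of $\partial Z$ in $\partial X$ extends to a tube of $Z$.
Secondly, $\partial X$ and the frontier of $T_\varepsilon$ have collars along
whose lines $c$ is constant.
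So a stratified homotopy on $T_\varepsilon$, or on
$T_\varepsilon\cup\partial X$, which starts at the restriction of a stratified
map on $X$, extends to a stratified homotopy of that map.

\begin{proof}[Proof of Theorem \ref{rigid}]
We argue by induction on $m$ and, for fixed $m$, on the maximum $j$ of $c$.
The case $j=0$ has been dealt with, so let $j>0$.
Choose a tube $T$ of $Z$.
Transport $T\cap\partial X$ to $\partial X'$ by $\varphi$ and extend it to a
tube $T'$ of $Z'$, with bundle $p':E'\to Z'$.

Call a map {\em conical} if near $Z$ it has the form $[e,s]\mapsto[v(e),s]$,
where $v:E\to E'$ is stratified and takes fibres into fibres.
By our choice of $T'$, the map $\varphi$ already has this form on
$T\cap\partial X$.

\vspace{3mm}

\noindent {\em Claim 1}. $\varphi$ is stratified homotopic, relative to
$\partial X$, to a conical map.

\begin{proof}
Choose $\varepsilon<1$ with $\varphi(T_\varepsilon)\subset T'$.
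Since $\varphi^{-1}(Z')=Z$, we can write
$$
\varphi[e,s]=[u(e,s),r(e,s)],\qquad r(e,s)>0,\quad 0<s\le\varepsilon.
$$
Put $\alpha_e(s)=p'(u(e,s))$ and $\alpha_e(0)=\varphi(p(e))$.
This is a path in $Z'$ which depends continuously on $e$.
For $0\le\theta\le1$ let $u_\theta(e,s)$ be the parallel transport of
$u(e,\max(s,\theta\varepsilon))$ along $\alpha_e$, from the parameter
$\max(s,\theta\varepsilon)$ back to the parameter $(1-\theta)s$.
Set
$$
\varphi_\theta[e,s]=[u_\theta(e,s),\,(1-\theta)r(e,s)+\theta s],\qquad
\varphi_\theta|_Z=\varphi|_Z .
$$
As $s\to0$, the second coordinate tends to $0$ and
$p'(u_\theta(e,s))=\alpha_e((1-\theta)s)$ tends to $\varphi(p(e))$, uniformly
in $e$ and $\theta$.
So $\varphi_\theta$ is a stratified homotopy on $T_\varepsilon$.
It is constant on $\partial X$, it starts at $\varphi$, and $u_1(e,s)$ does
not depend on $s$.
Extend it to $X$ relative to $\partial X$.
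\end{proof}

Write $v_\varphi$ for the map $u_1$.
The same formula defines a fibre preserving map for any stratified map, with
no condition on the boundary.
It depends continuously on the map, and for small $\varepsilon$ it gives back
$v$ if the map is conical.
From now on $\varphi$ is conical and $v=v_\varphi$.

\vspace{3mm}

\noindent {\em Claim 2}. Each $v:K_z\to K'_{\varphi(z)}$ is a stratified
homotopy equivalence.

\begin{proof}
Take a stratified homotopy inverse $\psi$, and make it conical as in Claim 1.
Apply the formula, with one small $\varepsilon$, to the stages of a stratified
homotopy from $\psi\circ\varphi$ to the identity.
We get a stratified homotopy from $v_\psi\circ v_\varphi$ to $\id_E$ through
maps taking fibres into fibres.
Composing with parallel transport along the track of $z$, we see that
$v_\psi\circ v_\varphi$ is a stratified homotopy equivalence on $K_z$.
Likewise $v_\varphi\circ v_\psi$ is one on each fibre of $E'$.
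So in the sequence
$$
K_z\to K'_{\varphi(z)}\to K_{\psi\varphi(z)}\to K'_{\varphi\psi\varphi(z)}
$$
both composites of two consecutive maps are equivalences.
Hence all three maps are.
\end{proof}

\noindent {\em Claim 3}. $v$ can be deformed to a PL isomorphism of stratified
bundles, through stratified maps taking fibres into fibres, without change
over $\partial Z$.

\begin{proof}
The map $\varphi|_Z:Z\to Z'$ is a homotopy equivalence of manifolds of
dimension at most $2$ and a PL homeomorphism on the boundary.
Deform it, relative to $\partial Z$, to a PL homeomorphism, and let $v$ follow
by parallel transport.
We identify $Z$ with $Z'$ by this homeomorphism.

In case (a), apply Claim 2 and statement (1) in dimension $m-1$ to each fibre.
In case (b), Claim 2 says that $v$ is already an isomorphism of double
coverings.

In case (c), we work over one component of $Z$.
If it is a circle, use statement (1) to make $v$ a PL homeomorphism on one
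fibre, and cut along that fibre.
So we have a level preserving map $v:I\times K\to I\times K'$, where $I$ is an
interval, and it is a PL homeomorphism over $\partial I$.

Suppose first that $K$ has $0$-dimensional strata.
Cut $K$ and $K'$ at these points.
By Claim 2, $v$ matches the resulting arcs bijectively, and sends the two ends
of an arc to the two different ends of the corresponding arc.
Thus on each square $I\times(\text{arc})$ it is a level preserving PL
homeomorphism of the boundary.
Extend this by coning from the centre of the square.
The linear homotopy from $v$ to this extension preserves levels and strata.

Suppose next that $K$ has no $0$-dimensional strata, and identify $K$ and $K'$
with $\R/\Z$.
After a small homotopy, $v$ is PL on $I\times\{0\}$.
Changing the trivialisation of $I\times K'$ by rotations, we may assume that
$v(z,0)=(z,0)$.
By Claim 2, $v$ has degree $\pm1$ on the fibres.
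So it lifts to a map $I\times[0,1]\to I\times\R$ which carries the boundary of
the square homeomorphically onto the boundary of a square of height one.
We finish by coning and a linear homotopy, as before.
\end{proof}

The deformation in Claim 3 gives a stratified homotopy of conical maps near
$Z$, which we extend to $X$ relative to $\partial X$.
So we may assume that $\varphi[e,s]=[v(e),s]$ on some $T_\varepsilon$, with
$v$ a PL isomorphism.
The image of the closure of $X\setminus T_\varepsilon$ is compact and misses
$Z'$.
Hence $\varphi^{-1}(T'_\delta)=T_\delta$ for all small $\delta$.

Let $X_1$ and $X'_1$ be the closures of $X\setminus T_\delta$ and
$X'\setminus T'_\delta$.
They are stratified manifolds on which $c<j$, and they are stratified
deformation retracts of $X\setminus Z$ and $X'\setminus Z'$.
Stratified maps and homotopies restrict to the complements of $Z$ and $Z'$.
Therefore $\varphi:X_1\to X'_1$ is a stratified homotopy equivalence.
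It is a PL homeomorphism between the boundaries, so the induction hypothesis
applies to it.

In cases (a) and (b), $\varphi:T_\delta\to T'_\delta$ is a PL homeomorphism.
Gluing it to the map obtained on $X_1$ completes the induction step.
This proves (1) in particular.
In case (c), cut $T_\delta$ as in Claim 3 into pieces $I\times\cone(K)$.
Each piece, with its strata, is the cone over its boundary from an interior
point of the axis, and $\varphi$ is PL on this boundary.
Replace $\varphi$ on the piece by the cone extension, and glue as before.
None of these operations changes the bijection of strata.
\end{proof}

\section{Proof of Main Theorem}\label{proof}

The results of \S\S 4 and 5 combine as follows.

\begin{thm}\label{core}
Let $n\le4$ and let $\lambda,\lambda'$ be labellings of $\Sigma$.
If a homeomorphism $h:(\R^n,0)\to(\R^n,0)$ satisfies
$\lambda'\circ h=\lambda$ off the origin, then there is a PL homeomorphism $k$
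of $\Sigma$ with $\lambda'\circ k=\lambda$.
\end{thm}

\begin{proof}
Apply Theorem \ref{rigid} to the map $\varphi$ of Proposition \ref{homotopy}.
We get a stratified PL homeomorphism $k$ which matches the strata as $\varphi$
does.
The labels are constant on the strata and $\varphi$ preserves them.
Hence so does $k$.
\end{proof}

For functions we obtain more than was stated in the introduction: the signs
alone determine the germ.
Compare King's examples \cite{Ki} in higher dimensions.

\begin{thm}\label{functions}
Let $n\le4$ and let $f,g:(\R^n,0)\to(\R,0)$ be continuous definable germs.
Suppose that $\sign(g\circ h)=\sign f$ for some homeomorphism
$h:(\R^n,0)\to(\R^n,0)$.
Then $g\circ H=f$ for some definable homeomorphism $H:(\R^n,0)\to(\R^n,0)$.
\end{thm}

\begin{proof}
By Lemma \ref{conic} (3) we may assume that $f$ and $g$ are PL and positively
homogeneous.
Apply Theorem \ref{core} to the labellings $\sign f$ and $\sign g$, and
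compose $g$ with the PL map $tx\mapsto tk(x)$.
Now $\sign f=\sign g$.

Triangulate $\Sigma$ so that both functions are linear on the cone over each
simplex.
For a vertex $w$, put $a_w=f(w)/g(w)$ if $g(w)\ne0$, and $a_w=1$ otherwise.
Then $a_w>0$ and $g(a_ww)=f(w)$.
On the cone over a simplex define
$$
H\Big(\sum t_ww\Big)=\sum t_wa_ww,\qquad t_w\ge0 .
$$
This is a PL homeomorphism of $\R^n$ with $g\circ H=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\le4$, and let $(A_i)$ and $(B_i)$ be topologically equivalent.
By Lemma \ref{conic} (1) we may assume that they are given by labellings of
$\Sigma$.
Take $k$ from Theorem \ref{core}.
The origin belongs to $A_i$ if and only if it belongs to $B_i$.
So $tx\mapsto tk(x)$ is a definable equivalence.
This proves (2) and (3).

If $(A_i)$ and $(B_i)$ are bi-Lipschitz equivalent, Lemma \ref{conic} (2)
turns the families $(D(A_i))$ and $(D(B_i))$ into labellings of $\Sigma$.
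By Lemma \ref{tangent}, these labellings satisfy the hypothesis of Theorem
\ref{core}.
This gives (4).
Condition (5) follows from Theorem \ref{functions}.

Let $n\ge5$, and regard the polynomials of Theorem \ref{five} as functions on
$\R^n$.
They contradict (5), and their zero sets contradict (2) and (3).
These zero sets are cones, so a homeomorphism as in (4) would extend radially
to a definable equivalence.
Thus (4) fails too.
\end{proof}

\section{Small germs and Archimedean fields}\label{complements}

We first show that the polyhedra in Corollary \ref{polyhedra} have the least
possible dimension, whatever the ambient space.

\begin{prop}\label{small}
For every $n$, topologically equivalent configurations in $\R^n$ consisting of
sets of dimension at most $2$ are definably equivalent.
\end{prop}

\begin{proof}
We may assume that $n\ge5$ and that the configurations are given by labellings
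of $\Sigma$.
Off the origin, the closures of $\bigcup A_i$ and $\bigcup B_i$ are cones over
graphs $\Gamma,\Gamma'\subset\Sigma$.
Call a point of $\Gamma$ a vertex unless, near it, $\Gamma$ is a $1$-manifold
with constant label.
As in \S 4, the equivalence preserves the rays over the vertices.

The maps and homotopies in the proof of Proposition \ref{homotopy} therefore
restrict to $\Gamma$ and $\Gamma'$.
They give label preserving bijections between the vertices, and between the
components of their complements.
By continuity of $\varphi$ and $\psi$, a vertex lies in the closure of a
component if and only if the same is true of their images.
A component is a circle, a loop or an edge according as its closure contains
no, one or two vertices.
Hence there is a label preserving PL homeomorphism $\Gamma\to\Gamma'$.

Any two PL embeddings of a graph in a sphere of dimension at least $4$ are
ambient isotopic \cite[Chapter 5]{RS}.
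So this homeomorphism extends to $\Sigma$, and we extend it radially.
\end{proof}

Finally we return to the Archimedean setting of \cite{KLPS}.

\begin{cor}\label{archimedean}
Let $R\subset\R$ be a real closed field with an o-minimal structure, and let
$n\le4$.
Then statements (3) and (4) of Theorem \ref{main} hold for configurations in
$R^n$.
\end{cor}

\begin{proof}
By \cite{LS}, the structure has an elementary extension with underlying field
$\R$.
Write $A_\R$ for the extension of a definable set $A$.
Since $R$ is dense in $\R$, cell decomposition shows that $A$ is dense in
$A_\R$.
So if $A$ is closed in $R^n$, then $A_\R$ is its closure in $\R^n$.

A bi-Lipschitz equivalence $h$ between $(A_i)$ and $(B_i)$ extends by
continuity to a bi-Lipschitz homeomorphism $\bar h$ of $(\R^n,0)$.
It carries $A_\R$ onto $h(A)_\R$ whenever $A$ is closed and $A$ and $h(A)$ are
definable.
The same follows for all such $A$, closed or not, by induction on the
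dimension.
Indeed $A=\overline A\setminus(\overline A\setminus A)$, and
$\overline A\setminus A$ has smaller dimension than $A$.

Now apply Theorem \ref{main} over $\R$.
The homeomorphism obtained is defined by a formula with parameters.
The existence of suitable parameters is a first order statement over $R$, so
they can be chosen in $R$.
\end{proof}

\end{document}
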